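\documentclass[twocolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{\mathcal{A}}

\title{A geometry-independent limit on family-number conserving neutral gauge bosons from extra dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When three fermion families descend from a single one in six dimensions, angular Kaluza-Klein modes of the gauge bosons change flavour but conserve family number. It has been conjectured that a suitable geometry gives these modes a TeV mass $M$ and a relative coupling $\kappa\simeq M/(100~{\rm TeV})$, which would make them visible at the LHC. We show that no axially symmetric geometry does so, as long as the fermions stay together on the defect. Without warping, the limit on $K_L\to\mu e$ requires $M\gtrsim60$~TeV for any smooth surface of spherical topology. With arbitrary warping it requires $\kappa\le H\,(M/100~{\rm TeV})^2$, where $H$ is an explicit functional of the fermion profiles. For a thin ring $H=1$, and the limit is then optimal. For published vortex profiles $H\lesssim2.5$, and single production of the entire tower yields at most about one $\mu^+e^-$ event in $3~{\rm ab}^{-1}$.
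\end{abstract}

\section{Introduction.}

Extra dimensions offer a geometrical origin for the replication of fermions (see Ref.~\cite{RuUFN} for a review of brane worlds). In the models of Refs.~\cite{LT,FLT,FLNT}, the three families of the Standard Model (SM) are zero modes of one six-dimensional family on a vortex, and family number is angular momentum around the vortex. Kaluza-Klein (KK) gauge bosons which carry this momentum mediate $K_L\to\mu e$ even without fermion mixing. On a sphere of radius $R$, this gives $1/R\gtrsim64$~TeV \cite{FLNTflavour}. Fr\`ere, Libanov, Nugaev and Troitsky \cite{source} conjectured that other implementations may reduce the overlap $\kappa$ between the fermions and the lightest such boson, and obtained observable LHC rates by saturating
\begin{equation}
\kappa\lesssim M/(100~{\rm TeV}).
\label{linear}
\end{equation}
Fr\`ere, Libanov, Mollet and Troitsky later discussed a warped background qualitatively \cite{FLMT1}. They also found that squeezing the fermions on the sphere does not help, because higher modes take over the kaon amplitude, and quoted $M\gtrsim71$~TeV \cite{FLMT2}. They left other geometries open, and again used the linear law, $\kappa=M/(71~{\rm TeV})$, for the LHC.

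Here we treat all axially symmetric geometries at once. We find that the kaon limit on $\kappa$ is quadratic in $M$, which lowers the allowed rate at 1~TeV by three to four orders of magnitude.

Summing a KK tower with a Green function is a standard method (see, e.g., Ref.~\cite{HS}), and the trace formula which we use in the unwarped case is due to Engman \cite{Engman}. Weak coupling of red-shifted resonances to distant fermions is familiar from particular warped models \cite{CKSS,DR}. The new result is an inequality which bounds the couplings by the measured amplitude in any background.

\section{Couplings in ``single-generation'' models with arbitrary geometry}

As in Ref.~\cite{source}, we work at tree level and to leading order in the fermion mixing, with the SM gauge fields in the bulk. We neglect electroweak breaking in the KK spectrum. Any metric with four-dimensional Poincar\'e invariance and rotational symmetry can be written as
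\[
ds^2=p(t)\,\eta_{\mu\nu}dx^\mu dx^\nu-\rho^2(t)\,(dt^2+d\phi^2).
\]
We call $r=e^t$ the conformal radius; on the sphere, $r=\tan(\theta/2)$. The defect is at $r=0$. The coordinate $t$ runs either to $+\infty$ or to a boundary with the Neumann condition. The gauge zero mode is normalizable if the area is finite. We denote the area by $4\pi R^2$, so that
\[
d\nu=\rho^2dt/(2R^2)
\]
has unit total weight. The positive functions $p$ and $\rho$ are otherwise arbitrary. A common position-dependent gauge kinetic function can be absorbed in them.

A vector mode $a(t)e^{im\phi}$ of mass $M$ obeys
\[
-(pa')'+m^2p\,a=M^2\rho^2a .
\]
Adjacent families are connected by the modes with $m=1$. We label them $a_n$ and normalize them by $\int a_n^2\,d\nu=1$. (If the spectrum is continuous, the sums below are spectral integrals.) With
\[
E(v,w)=\int p\,(v'w'+vw)\,dt ,
\]
the mode equation and its boundary conditions state that, for every $v$ with finite $E(v,v)$,
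\begin{equation}
E(a_n,v)=2R^2M_n^2\int a_nv\,d\nu .
\label{weak}
\end{equation}

Let $J_f(t)\,dt$ be the product of the normalized radial wave functions of the first two families of the species $f$, including the measure and summed over spinor components. We assume $J_f\ge0$; this holds for vortex zero modes, which have no radial nodes \cite{FLNT}. The Cauchy--Schwarz inequality gives $\int J_f\,dt\le1$. The flavour-changing coupling of the $n$-th mode is the SM coupling multiplied by
\[
\kappa_{fn}=\int J_f\,a_n\,dt .
\]
For now, left- and right-handed fermions share a profile, as in Ref.~\cite{source}, but quarks ($q$) and leptons ($\ell$) may differ.

\medskip\noindent{\em The kaon amplitude.}
Exchange of the $W_3$ and $B$ towers generates the operators $(\bar s\gamma^\mu d)(\bar e\gamma_\mu\mu)$ with chiral coefficients $(g^2T_3T_3'+g'^2YY')\,\A$, where
\[
\A=\sum_n\frac{\kappa_{qn}\kappa_{\ell n}}{M_n^2}.
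\]
Only the axial quark current contributes to $K_L\to\mu e$. Its coefficient has magnitude $(g^2-g'^2)\A/8$ for left-handed leptons and $g'^2\A/4$ for right-handed ones. The corresponding coefficient in $K^+\to\mu^+\nu$ is $\sqrt2\,G_FV_{us}$. Normalizing to that decay, as in Ref.~\cite{FLNTflavour}, we have
\[
\frac{{\rm Br}(K_L\to\mu^\pm e^\mp)}{{\rm Br}(K^+\to\mu^+\nu)}
=\frac{\tau_L}{\tau_+}\,\frac{(g^2-g'^2)^2+4g'^4}{128\,G_F^2V_{us}^2}\,\A^2 .
\]
We use $g^2=0.425$, $g'^2=0.128$, $V_{us}=0.224$, $\tau_L/\tau_+=4.13$ and ${\rm Br}(K^+\to\mu^+\nu)=0.636$. The experimental limit $4.7\cdot10^{-12}$ \cite{BNL} then gives
\begin{equation}
\A\le\Lambda^{-2},\qquad\Lambda\simeq100~{\rm TeV}.
\label{kaon}
\end{equation}
Keeping one term of $\A$ reproduces Eq.~(\ref{linear}). We now show that the other terms cannot be small.

\medskip\noindent{\em A sum rule.}
The static Green function
\[
G(t,s)=\sum_n\frac{a_n(t)a_n(s)}{M_n^2}
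\]
satisfies $E(G(\cdot,s),v)=2R^2v(s)$. It therefore depends on $\rho$ only through $R$. This equation also shows that $G(t,s)/G(s,s)$ is the unique function which minimizes $E(v,v)$ subject to $v(s)=1$, and that the minimum is $2R^2/G(s,s)$. Replacing $v$ by $\min(|v|,1)$ cannot increase $E(v,v)$, so
\begin{equation}
0\le G(t,s)\le G(s,s).
\label{max}
\end{equation}

Consider the potential created by the transition current, $u_f(t)=\int G(t,s)J_f(s)\,ds$. It obeys
\begin{equation}
E(u_f,v)=2R^2\int J_fv\,dt ,
\label{pot}
\end{equation}
and $\A=\int J_\ell\,u_q\,dt$. Put $v=a_n$ in Eq.~(\ref{pot}) and $v=u_f$ in Eq.~(\ref{weak}). Comparing the two, we obtain $\int u_fa_n\,d\nu=\kappa_{fn}/M_n^2$. Since $\nu$ has unit weight, Parseval's identity gives
\begin{equation}
\sum_n\frac{\kappa_{fn}^2}{M_n^4}=\int u_f^2\,d\nu\le\big(\sup_t u_f\big)^2 .
\label{parseval}
\end{equation}

Suppose first that quarks and leptons occupy a thin ring, $J_f=\delta(t-t_0)$. Then Eq.~(\ref{max}) gives $\sup u_f=G(t_0,t_0)=\A$. Hence, for every $p$ and $\rho$,
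\begin{equation}
\sum_n\frac{\kappa_n^2}{M_n^4}\le\Big(\sum_n\frac{\kappa_n^2}{M_n^2}\Big)^2,
\qquad|\kappa_n|\le\frac{M_n^2}{\Lambda^2}.
\label{ring}
\end{equation}
The reason is that the potential is largest at its source. Its value there is the kaon amplitude, so kaon data limit the potential everywhere, including the distant regions where a light mode may live.

\medskip\noindent{\em Extended profiles.}
Choose any radius $r_c=e^{t_c}$ and call the region $r\le r_c$ the core. Rescale $x^\mu$ so that
\[
1\le p\le K\quad\mbox{in the core}.
\]
We assume nothing about $\rho$, and nothing about $p$ outside the core. For two points of the core with radii $r_<\le r_>$, define
\[
N_\pm=\frac{r_<}{r_>}\pm\frac{r_<\,r_>}{r_c^2}.
\]
We claim that
\begin{equation}
\frac{N_-^K}{K}\le\frac{G}{R^2}\le2\Big(\frac{N_+}{2}\Big)^{1/K}.
\label{twosided}
\end{equation}

To prove this, let $P_-(t)$ and $P_+(t)$ be the minima of the parts of $E(v,v)$ to the left and to the right of $t$, subject to $v(t)=1$. Integration by parts shows that the minimizer on the right satisfies $P_+=-pv'/v$. Thus, for $t<s$,
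\[
G(t,t)=\frac{2R^2}{P_-+P_+},\qquad
\frac{G(s,t)}{G(t,t)}=e^{-\int_t^sP_+dt'/p}.
\]
Let $x=t_c-t$ and $y=t_c-s$, with $x>y>0$. Dropping the exterior and replacing $p$ by 1 bounds $P_\pm$ from below. The trial functions $e^{t'-t}$ and $\sinh(t_c-t')/\sinh x$, the latter continued by zero outside the core, bound them from above. This gives
\[
1\le P_-\le K,\qquad\tanh x\le P_+\le K\coth x ,
\]
and therefore
\begin{gather*}
\frac{e^{-x}\sinh x}{K}\le\frac{G(t,t)}{2R^2}\le e^{-x}\cosh x ,\\
\Big(\frac{\sinh y}{\sinh x}\Big)^{K}\le\frac{G(s,t)}{G(t,t)}\le\Big(\frac{\cosh y}{\cosh x}\Big)^{1/K}.
\end{gather*}
Now $N_-=2e^{-x}\sinh y$ and $N_+=2e^{-x}\cosh y$. Multiplying the two lines and using $2e^{-x}\sinh x\le1$ and $e^{-x}\cosh x\le1$, we obtain Eq.~(\ref{twosided}).

Because $G$ and $J_f$ are non-negative, the lower bound in Eq.~(\ref{twosided}) gives $\A\ge\zeta_cR^2$, where
\[
\zeta_c=\frac1K\iint_{\rm core}N_-^K\,J_q(t)J_\ell(s)\,dt\,ds .
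\]

To bound $u_f$, we split $J_f$ into its core part and its tail. The potential of the core part decreases for $t>t_c$, since $P_+\ge0$. Its maximum is thus reached in the core, where Eq.~(\ref{twosided}) applies.

Let $u$ be the potential of the tail, and let $c=\sup_{t>t_c}J_f/p$. Insert $v=\max(u-2R^2c,\,0)$ in Eq.~(\ref{pot}), written for the tail. The left-hand side equals $E(v,v)+2R^2c\int pv\,dt$, while the right-hand side is at most $2R^2c\int pv\,dt$. Hence $v=0$, that is, $u\le2R^2c$. Adding the two parts, we have $\sup u_f\le\eta_fR^2$, where
\[
\eta_f=\sup_{t\le t_c}\int_{\rm core}\!2\Big(\frac{N_+}{2}\Big)^{1/K}\!J_f(s)\,ds+2\sup_{t>t_c}\frac{J_f}{p}.
\]

The area cancels when these bounds are combined with Eq.~(\ref{parseval}), and we arrive at our main result:
\begin{equation}
\sum_n\frac{\kappa_{fn}^2}{M_n^4}\le H_f^2\A^2,\qquad H_f=\frac{\eta_f}{\zeta_c}.
\label{main}
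\end{equation}
By Eq.~(\ref{kaon}), every flavour-changing mode obeys
\begin{equation}
|\kappa_{fn}|\le H_f\Big(\frac{M_n}{100~{\rm TeV}}\Big)^2 .
\label{quadratic}
\end{equation}
This is stronger than Eq.~(\ref{linear}) for all $M_n<\Lambda/H_f$. At given profiles, the exterior enters $H_f$ only through the tail term. That term is small when the fermion density falls off faster than the warp factor, which is what we mean by localization on the defect.

\medskip\noindent{\em The size of $H$.}
Let $K=1$, and take a common profile $J$. Define
\begin{gather*}
\zeta=\iint\frac{r_<}{r_>}\,J(t)J(s)\,dt\,ds ,\\
\Omega=\int J\,dt,\qquad\bar r=\int rJ\,dt .
\end{gather*}
The expression for $N_-$ is negative when $r_>>r_c$, so extending the integration to all radii can only reduce $\zeta_c$. Also, $\int(r_</r_>)J\,ds\le\min(\Omega,\bar r/r)$, and $\bar r/r+r\bar r/r_c^2$ decreases for $r\le r_c$. Consequently,
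\begin{equation}
H\le\frac{\Omega+\bar r^2/(\Omega r_c^2)+2\sup_{t>t_c}J/p}{\zeta-\bar r^2/r_c^2},
\label{H}
\end{equation}
whenever the denominator is positive. If the core extends well beyond the fermions, this becomes $H\lesssim\Omega/\zeta\le1/\zeta$.

The number $\zeta$ is known for the vortex. As shown below, on the sphere it equals $\sum_l\kappa_l^2/[l(l+1)]$. Ref.~\cite{FLNTflavour} evaluates this sum as $\zeta\approx0.4$. The five quark overlaps listed in Table~1 of Ref.~\cite{FLMT1}, for a realistic fit to the masses, give $0.47$. For such profiles, $H\lesssim2.5$.

As an analytic example with a finite core, take $\psi_1\propto r^2e^{-r^2/2}$ and $\psi_2\propto re^{-r^2/2}$. Then
\[
J=\sqrt2\,r^5e^{-r^2},\quad\Omega=0.94,\quad\bar r=\sqrt2,\quad\zeta=\tfrac58 .
\]
Choose $r_c=5$, beyond which $J<10^{-7}$. Equation~(\ref{H}) gives $H<2$ for every exterior with $p\ge40J$. If $p$ is also allowed to vary by a factor of two within the core, Jensen's inequality gives $\zeta_c\ge0.545^2/2$, while $\eta\le2\Omega+0.05$. Even then $H\le13$, whereas saturating Eq.~(\ref{linear}) at 1~TeV would require $H\ge100$.

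\medskip\noindent{\em Unwarped geometries.}
If $p=1$ and $t$ covers the whole line, as on any smooth surface of spherical topology, then $G=R^2r_</r_>$ exactly. For every shape,
\[
\A=\zeta R^2,\qquad\sum_n\frac1{M_n^2}=\int G(t,t)\,d\nu=R^2 .
\]
The second relation is the trace formula of Ref.~\cite{Engman}. Together they give
\begin{equation}
\sum_n\frac1{M_n^2}\le\frac1{\zeta\Lambda^2},\qquad
M_1>\sqrt\zeta\,\Lambda\simeq63~{\rm TeV},
\label{unwarped}
\end{equation}
where we used $\zeta=0.4$. On the round sphere $M_1=\sqrt2/R$. At fixed $\zeta$, a change of shape can therefore lower the mass limit by a factor of $\sqrt2$ at most.

More generally, if $p\ge p_{\min}$ on the whole line, then $P_\pm\ge p_{\min}$ and $G(t,t)\le R^2/p_{\min}$. It follows that $M_1^2\ge p_{\min}\zeta_c\Lambda^2$. A boson of 1~TeV thus requires a red-shift $\sqrt{p_{\min}}\lesssim1/60$ somewhere in the bulk.

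\medskip\noindent{\em Optimality.}
Neither the power nor the constant in Eq.~(\ref{ring}) can be improved. Place the ring at $t=0$, and take $p=1$ for $t<0$ and $p=\epsilon<1$ for $t>0$. For any $b>0$,
\begin{gather*}
\A=G(0,0)=\frac{2R^2}{1+\epsilon},\qquad G(b,0)=e^{-b}\A,\\
G(b,b)=\frac{R^2}{\epsilon}\Big(1-\frac{1-\epsilon}{1+\epsilon}\,e^{-2b}\Big).
\end{gather*}
Now concentrate the area near $t=b$, which leaves $G$ unchanged. Since $G$ is bounded and Lipschitz, the integral operator in $a=M^2\int Ga\,d\nu$ converges in norm to an operator of rank one. In the limit, $M_1^2=1/G(b,b)$ and $a_1(t)=G(t,b)/G(b,b)$. Hence
\[
\kappa_1=e^{-b}M_1^2\A,\qquad
M_1^2\A=\frac{2\epsilon}{1+\epsilon-(1-\epsilon)e^{-2b}} .
\]
At fixed $b$, the product $M_1^2\A$ takes every value between 0 and 1 as $\epsilon$ varies. Taking $b$ small, we approach $\kappa=M^2/\Lambda^2$ for any prescribed $M<\Lambda$.

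The same example shows that the tail term in $\eta_f$ is necessary. Move a fraction $\lambda$ of $J$ to $t=b$, with $M_1^2G(0,0)\ll\lambda^2$. Then $\kappa_1\simeq\lambda$ and $\A\simeq\kappa_1^2/M_1^2$. The linear law is recovered, but the fermions have partly left the defect.

\medskip\noindent{\em Other couplings.}
The bound $\sup u_f\le\eta_fR^2$ holds for any non-negative source. Equation~(\ref{main}) therefore covers $\kappa_{23}$ and the gluon tower, with the appropriate $\eta_f$. It also covers $\kappa_{13}$, because the resolvent identity gives
\[
G-G_{m=2}=\frac{3}{2R^2}\int G\,p\,G_{m=2}\,dt\ge0 .
\]

Once mixing is included, the $m=0$ modes change flavour through differences such as $\kappa_{11}-\kappa_{22}$. The potential of this source obeys $pu'=-2R^2(F_1-F_2)$, where $F_i(t)$ is the weight of family $i$ inside the radius $e^t$. Massive modes are orthogonal to constants, so we may subtract from $u$ the midpoint of its range. Equation~(\ref{parseval}) then becomes
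\[
\sum_{m=0}\frac{(\kappa_{11}-\kappa_{22})^2}{M^4}\le R^4\Big(\int\frac{|F_1-F_2|}{p}\,dt\Big)^2 .
\]
Since $R^2\le\A/\zeta_c$, these couplings obey a quadratic law as well.

Finally, let the profiles depend on chirality. Denote the quark doublet by $Q$, and the down-quark and lepton singlets by $D$ and $E$. The amplitude with right-handed leptons is $g'^2(\A_{QE}+2\A_{DE})/12$. If the diagonal Yukawa overlaps of the two families have the same sign, as for a nodeless Higgs profile, these two terms cannot cancel. Equation~(\ref{quadratic}) then holds with $\zeta_c$ replaced by $(\zeta_c^{QE}+2\zeta_c^{DE})/3$, and with 80~TeV in place of 100~TeV.

\section{Collider searches}

We adopt the benchmark of Ref.~\cite{source}, in which all species have the same overlap and $\kappa_{23}=\kappa_{12}=\kappa$. The cross section for single production of a narrow resonance is proportional to $\kappa^2$. By Eq.~(\ref{quadratic}), the event numbers computed there with $\kappa=M/\Lambda$ must be multiplied by at most
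\[
(HM/\Lambda)^2=10^{-4}H^2\,(M/1~{\rm TeV})^2 .
\]
This factor does not depend on the parton distributions. At $M=1$~TeV it is $10^{-4}$ for a ring and $6\cdot10^{-4}$ for $H=2.5$. Rescaled in this way, the $1.2\cdot10^3$ hadronic events quoted in Ref.~\cite{source} become fewer than one.

Equation~(\ref{main}) also limits the total rate from all resonances, whatever their number and masses. Following Ref.~\cite{FLMT2}, we add the $W_3'$ and $B'$ contributions incoherently. Counting the fermion channels, with masses neglected, gives
\[
{\rm Br}(W_3'\to\mu^+e^-)\le\tfrac1{16},\qquad{\rm Br}(B'\to\mu^+e^-)\le\tfrac3{16}.
\]
Any further channel only reduces these ratios. The partonic production cross section is $(\pi/6)(g_L^2+g_R^2)\kappa^2\delta(\hat s-M^2)$, where $g_{L,R}$ are the SM couplings of the quark. At leading order, therefore,
\begin{gather*}
\sigma(pp\to\mu^+e^-)\le\frac{\pi}{6s}\sum_n\kappa_n^2\,C(M_n^2/s),\\
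C=c_uL_{u\bar c}+c_d\,(L_{d\bar s}+L_{s\bar b}),\\
L_{q\bar q'}(\tau)=2\int_\tau^1\frac{dx}{x}\,q(x)\,\bar q'(\tau/x),
\end{gather*}
with
\[
c_u=\frac{g^2}{64}+\frac{17g'^2}{192}\simeq0.018,\quad
c_d=\frac{g^2}{64}+\frac{5g'^2}{192}\simeq0.010 .
\]
Write $\kappa_n^2=s^2\tau_n^2\,\kappa_n^2/M_n^4$, with $\tau_n=M_n^2/s$. Equation~(\ref{main}) then gives
\begin{equation}
\sigma\le\frac{\pi}{6}\,\frac{H^2s}{\Lambda^4}\,\max_\tau\,\tau^2C(\tau).
\label{sigma}
\end{equation}

The maximum can be bounded without a simulation, since
\[
\tau^2L_{q\bar q'}\le2\langle x\rangle_q\,\max_x\,x^2\bar q'(x),
\]
where $\langle x\rangle_q$ is the momentum fraction of the quark. As inputs we take generous round values for TeV factorization scales: $\langle x\rangle_u\le0.3$, $\langle x\rangle_d+\langle x\rangle_s\le0.2$, and $x^2\bar q'\le0.01$ for $\bar s$, $\bar c$ and $\bar b$. These give $\tau^2C\le1.5\cdot10^{-4}$. At $\sqrt s=14$~TeV we have $s/\Lambda^4=0.76$~fb, and so
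\[
\sigma(pp\to\mu^+e^-)\lesssim6\cdot10^{-5}\,H^2~{\rm fb}.
\]
With $3~{\rm ab}^{-1}$ this is at most $0.2\,H^2$ events, or about one event for $H=2.5$, before any cuts. The same number applies to $\mu^-\tau^+$.

These limits concern single production. The KK gluons and $SU(2)$ bosons can also be produced in pairs of opposite winding, through gauge couplings which do not involve $\kappa$ (see Ref.~\cite{DKM} for colour octets). The flavour-diagonal couplings of the $m=0$ modes are not restricted by our argument either.

\section{Conclusions}

We have bounded the flavour-changing couplings of KK gauge bosons in single-generation models for an arbitrary axially symmetric compactification. For the known vortex profiles, an unwarped surface of spherical topology keeps these bosons above about 60~TeV. Warping can make them light, but their couplings then fall as $M^2$ rather than as $M$. The quadratic law is optimal.

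The choice of geometry therefore cannot produce the LHC signal proposed in Refs.~\cite{source,FLMT2}. Within the six-dimensional theory, the linear law at 1~TeV requires $H\gtrsim100$, and Eq.~(\ref{main}) shows what this takes. Either the fermions extend into a strongly warped region, or $\zeta_c$ is small because the profiles are pulled apart, as for split fermions \cite{AS}, or spread over many $e$-folds of $r$. We have not excluded these options, which alter the fermion sector. Nor does our argument apply if the tower is cut off by hand above its first level, as in one scenario of Ref.~\cite{FLMT2}; such a cutoff lies below the inverse size of the fermion profiles.

For fermions localized on the defect, $K_L\to\mu e$ is a far more sensitive probe than a search for a single $\mu e$ resonance. Collider searches should instead use pair production and the flavour-diagonal partners. Observation of a singly produced TeV resonance well above the limit (\ref{sigma}) would exclude this class of models for all geometries at once.

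\end{document}
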